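\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Soft core mode and the excitation spectrum of a trapped
boson-fermion mixture at collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The effective boson Hamiltonian of an attractive boson-fermion
mixture is used to obtain the low-lying Bogoliubov spectrum in a
spherical trap at the approach to collapse, with the quantum
pressure retained. We prove that for a large cloud this spectrum
consists of the Thomas-Fermi frequencies, none of which vanishes,
and exactly one additional monopole mode localized at the trap
center. In trap units its frequency scales as
$N_{Bc}^{2/9}(1-N_B/N_{Bc})^{1/4}$, where $N_{Bc}$ is the critical
number of bosons. It passes through the hydrodynamic monopole levels
in a window $1-N_B/N_{Bc}\sim N_{Bc}^{-8/9}$, with avoided crossings
of width $\sim N_{Bc}^{-1/9}$. We find the prefactors in terms of one
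parameter-free equation, for any local equation of state with a
nondegenerate spinodal point.
\end{abstract}

\maketitle

\section{Introduction}

Collective oscillations are among the most precise probes of
ultracold trapped gases \cite{Dalfovo99,Bloch08}. In mixtures of
bosons and fermions they are sensitive to the attraction which the
Fermi sea induces between the bosons \cite{DeSalvo19}. When the
interspecies coupling is negative, this attraction grows with the
density, and the cloud collapses above a critical boson number
$N_{Bc}$. Such a collapse has been seen in the $^{87}$Rb--$^{40}$K
mixture \cite{Modugno02,Ospelkaus06}.

Two limiting cases of a single condensate are well understood. For
strong repulsion the quantum pressure can be dropped, and the
Thomas-Fermi (TF) equations give Stringari's spectrum
\cite{Stringari96}. A rigorous version of this limit, in one
dimension and with the ground state replaced by its TF profile, is
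due to Gallo and Pelinovsky \cite{Gallo09}. For attraction the
quantum pressure supports the whole cloud, and the breathing
frequency vanishes as $(1-N_B/N_{Bc})^{1/4}$ \cite{Ueda98}, as is
generic for a saddle-node bifurcation \cite{Huepe99}. Variational
and numerical results also exist for competing two- and three-body
terms \cite{Abdullaev01}.

A collapsing mixture belongs to neither case, because it is large
and becomes unstable at its center only. Sum rules suggest a soft
monopole mode \cite{Miyakawa00}. Capuzzi, Minguzzi and Tosi
\cite{Capuzzi04} found numerically that a whole family of modes
softens, mostly in a very narrow interval next to the collapse.
Belemuk and Ryzhov \cite{BR10} treated the problem analytically with
the effective Hamiltonian of Refs.~\cite{Chui04,Chui04b}. They
obtained an approximate TF spectrum whose extrapolation sends the
frequencies to zero, each at its own boson number.

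On the other hand, Combescot and Leyronas \cite{CL02} solved the TF
equations at the collapse point for a class of equations of state
and found that all frequencies stay finite. They conjectured that
quantum effects restore a zero mode very close to the instability.
To our knowledge the nature of this mode, the width of the region in
which it is soft, and its relation to the TF modes have not been
determined.

The aim of this work is to answer these questions for the effective
Hamiltonian, and thereby to prove the conjecture for this model. The
quantum pressure rounds the density cusp at the center into a core
whose radius, relative to that of the cloud, is
$b\propto N_{Bc}^{-2/9}$. We show that this core adds exactly one mode to the
low-lying TF spectrum. In units of the effective trap frequency,
\begin{equation}\label{intro1}
\omega_*^2\simeq\frac{\mathcal A}{\sqrt3\,b^2}
\left(1-\frac{N_B}{N_{Bc}}\right)^{1/2}.
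\end{equation}
It avoids the $n$th TF monopole level with the minimal gap
\begin{equation}\label{intro2}
\Delta_n\simeq\mathcal B\left[\frac{b\,(n+1)^3}{2\pi}\right]^{1/2}.
\end{equation}
The pure numbers $\mathcal A$ and $\mathcal B$ are defined in
Eq.~\eqref{AB}. Both formulas are asymptotically exact for $b\to0$.
The precise statement, for a general equation of state, is
given in Sec.~III\,C.

In Sec.~II we introduce the model and the mode equations. In
Sec.~III we construct the ground state, locate the collapse point
and derive the spectrum. Section~IV contains a summary.

\section{Theoretical model}

\subsection{Effective interaction}

If the fermions are integrated out in the local density
approximation and the result is expanded in the boson density, one
obtains \cite{Chui04,Chui04b,BR10}
\begin{equation}\label{Heff}
H_{eff}=\int\left[\frac{|\nabla\phi|^2}{2}
+\frac{k_0r^2}{2}|\phi|^2+\frac u4|\phi|^4+\frac v6|\phi|^6\right]
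\end{equation}
in oscillator units of the bare boson trap frequency $\omega_B$.
Here $k_0>0$, $u>0$ and $v<0$. Integrals without limits are over
three-dimensional space.

Put $R_{cr}^2=u^2/4|v|$. We measure density in units of $u/2|v|$,
length in units of $R_{cr}/\sqrt{k_0}$, energy in units of
$R_{cr}^2/2$, and frequency in units of $\sqrt{k_0}\,\omega_B$. The
equation of motion becomes
\begin{equation}\label{GP}
2i\epsilon\,\partial_t\psi=-\epsilon^2\Delta\psi
+[r^2+F(|\psi|^2)]\psi,
\end{equation}
with $F(\rho)=2\rho-\rho^2$ and $\epsilon=\sqrt{k_0}/R_{cr}^2$.

We allow any smooth $F$ with
\begin{equation}\label{hyp}
\begin{gathered}
F(0)=0,\qquad F'>0\ \text{ for }\ 0\le\rho<\rho_c,\\
F(\rho_c)=1,\quad F'(\rho_c)=0,\quad F''(\rho_c)=-2.
\end{gathered}
\end{equation}
The values $1$ and $-2$ are choices of units. Thus we assume only
that the local chemical potential rises to a nondegenerate maximum,
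the spinodal point. The model \eqref{Heff} has $\rho_c=1$. The
unexpanded fermion energy, with the Fermi level taken at the trap
center, also satisfies \eqref{hyp}.

A stationary state $\psi=\sqrt\rho$ with chemical potential $\mu$
obeys
\begin{equation}\label{stat}
\epsilon^2\Delta\psi=Q\psi,\qquad Q=r^2+F(\rho)-\mu .
\end{equation}
Its norm $N=\int\rho$ is proportional to $N_B$. We study the limit
$\epsilon\to0$ and use the length
\begin{equation}\label{b}
b=(\epsilon^2/2\rho_c)^{1/3}.
\end{equation}
If the trap is opened at a fixed equation of state, then
$N_{Bc}\propto\epsilon^{-3}$ and $b\propto N_{Bc}^{-2/9}$.

\subsection{Hydrodynamic approach}

Let $\eta$ and $f$ be the oscillating parts of the density and of the
local chemical potential. Linearization of Eq.~\eqref{GP} gives the
Bogoliubov equations in hydrodynamic form,
\begin{gather}
2\omega^2\eta=-{\rm div}(\rho\nabla f),\qquad f=H\eta,\label{BdG}\\
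H\eta=F'(\rho)\eta-\frac{\epsilon^2}{2\rho}\,
{\rm div}\Big(\rho\nabla\frac\eta\rho\Big).\label{H}
\end{gather}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$
product and norm, and introduce the quadratic forms
\begin{equation}\label{forms}
\begin{split}
H[\eta]&=\int F'(\rho)\eta^2
+\frac{\epsilon^2}{2}\int\rho\Big|\nabla\frac\eta\rho\Big|^2,\\
A[f]&=\int\rho|\nabla f|^2 .
\end{split}
\end{equation}
Round brackets denote the corresponding bilinear forms. One has
$H=\frac12\psi^{-1}L\psi^{-1}$, where
\begin{equation}\label{L}
L=-\epsilon^2\Delta+r^2-\mu+U(\rho),\quad U=F+2\rho F'.
\end{equation}
Both forms are taken on the functions for which $\eta/\psi$,
respectively $\psi f$, has finite harmonic oscillator energy. Then
$H$ is self-adjoint with discrete spectrum, and its lowest
eigenfunction is positive, radial and nondegenerate.

The TF approximation sets $\epsilon=0$. Its last stationary state has
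$\mu=1$ and the density $\rho_0$ given by $F(\rho_0)=1-r^2$ for $r<1$,
and $\rho_0=0$ outside. We put
\begin{equation}
N_0=\int\rho_0,\qquad N_1=\int_{r<1}\frac1{F'(\rho_0)} .
\end{equation}
The modes of this state are the finite-energy solutions of
\begin{equation}\label{TF}
-{\rm div}(\rho_0\nabla f)=2\omega^2f/F'(\rho_0),\qquad r<1,
\end{equation}
with no flux through $r=1$. We call the nonzero frequencies
$\omega_{nl}$, where $n\ge1$ for $l=0$ and $n\ge0$ otherwise. The
monopole eigenfunctions $f_n$ are normalized by
$2\int f_n^2/F'(\rho_0)=1$. Since $F'(\rho_0)\simeq2r$ at the
center, a radial solution is determined by its value at $r=0$. Hence
each $\omega_{n0}$ is nondegenerate and $f_n(0)\ne0$.

For the model \eqref{Heff} one has $\rho_0=1-r$, $N_0=\pi/3$ and
$N_1=\pi$. The solutions of Eq.~\eqref{TF} are
$r^lP_n^{(2l+1,0)}(1-2r)Y_{lm}$, with Jacobi polynomials $P_n$, and
\begin{equation}\label{cone}
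\omega_{nl}^2=l+n(n+2l+2),\quad f_n(0)^2=\frac{(n+1)^3}{2\pi}.
\end{equation}
This spectrum is the case $\alpha=p=1$ of Eq.~(5) in
Ref.~\cite{CL02}.

\section{Results and discussion}

Below, $\epsilon$ is small, $c$ and $C$ are positive constants
independent of $\epsilon$ and of the state, and $\bar r=\min(r,1/2)$.

\subsection{Ground state}

Fix a constant $K$, to be chosen shortly. We call a positive,
radial, nonincreasing solution of Eq.~\eqref{stat} with finite norm
\emph{near-critical} if
\begin{equation}\label{class}
1\le\mu\le1+Kb^2,\qquad\rho(0)\le\rho_c+Kb .
\end{equation}

\emph{Density profile.} Let $q=-\rho'/r\rho$. We first show that for
such states $\rho\to\rho_0$ uniformly, and that
\begin{gather}
c\bar r-Cb\le\rho_c-\rho\le C(r+b),\label{prof}\\
q\ge c\ \ (r\ge\tfrac14),\qquad q\ge c/\delta\ \ (r\ge1-\delta).
\label{q}
\end{gather}
The last bound holds for each fixed small $\delta$ once $\epsilon$ is
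small enough.

Fix $0<\theta<1$ and suppose that $\rho(s)>\rho_0(\theta s)$ at some
$s\le1$ with $s/b$ large. By monotonicity and \eqref{class},
$Q\ge c_\theta s^2$ for $(1+\theta)s/2\le r\le s$. Integrate
$\epsilon^2(r^2\psi')'=r^2Q\psi$ twice inward from $s$, using
$\psi'(s)\le0$. Then $\psi$ changes by at least
$c_\theta s^4/\epsilon^2$ on this interval. It can change by at most
$Cs$, so $s\le C_\theta b$. Thus $\rho(r)\le\rho_0(\theta r)$ for
$C_\theta b<r\le1$, which gives the left inequality in \eqref{prof}.

Suppose next that $\rho(s)<\rho_0(s+\delta)$. Then
$Q\le-3\delta^2/4$ for $s<r<s+\delta/2$. Since $r\psi$ has no zero,
Sturm's theorem gives $\delta^4\le C\epsilon^2$. The two bounds prove
uniform convergence.

For $r\le1/2$ the function $\Theta=\ln(\rho_c/\rho)$ satisfies
\[
\rho_cb^3\Delta\Theta=\tfrac14\epsilon^2|\nabla\Theta|^2-Q
\ge c\Theta^2-r^2 .
\]
In a ball $r<s$ with $b\le s\le1/2$, the maximum principle places
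$\Theta$ below the Keller-Osserman barrier \cite{KO}
$Cs+Cb^3s^2/(s^2-r^2)^2$. Hence $\Theta\le Cs$ for $r\le s/2$, which
is the right inequality in \eqref{prof}.

Finally, differentiation of Eq.~\eqref{stat} gives
\[
\frac{\epsilon^2}2\Big(q^2+rqq'-q''-\frac{4q'}r\Big)
+\rho F'(\rho)q=2 .
\]
At a local minimum of $q$ we therefore have
$q\ge\min(1/\epsilon,c/\rho)$. At infinity $q\to2/\epsilon$, because
of the Gaussian tail. By uniform convergence and the mean value
theorem, $q\ge c$ somewhere in $(1/8,1/4)$, and $q\ge c/\delta$
somewhere in $(1-2\delta,1-\delta)$. Beyond the second point
$\rho\le C\delta$. This proves \eqref{q}. In particular $N\to N_0$.

\emph{The core.} Put
\[
r=by,\qquad\rho=\rho_c-bw(y),\qquad\mu=1+b^2\Lambda .
\]
By \eqref{prof}, $w$ and $Q/b^2$ are bounded on bounded sets of $y$.
Equation \eqref{stat} then shows that any sequence of near-critical
states with $\epsilon\to0$ has a subsequence converging locally in
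$C^1$ to a solution of
\begin{equation}\label{core}
\Delta w=w^2-y^2+\Lambda .
\end{equation}
The limit is radial and nondecreasing, with $\Lambda\ge0$ and
$cy-C\le w\le C(1+y)$. We call such a solution a \emph{core profile}.
A one-dimensional layer equation of this kind is known from problems
with an exchange of stabilities \cite{KS12}.

Multiply Eq.~\eqref{core} by a positive, rapidly decaying $p$ with
$\int p=1$, and integrate by parts:
\begin{equation}\label{ident}
\Lambda+\int p\Big(w-\frac{\Delta p}{2p}\Big)^2
=\int\Big[y^2p+\frac{(\Delta p)^2}{4p}\Big].
\end{equation}
For $p\propto e^{-y^2/2}$ the right side is $9/2$. So
$\Lambda\le9/2$, and $\int_{y<2}w^2$ is bounded by an absolute
constant. Now insert the available bound on $w$ repeatedly into
$y^2w'=\int_0^yt^2(w^2-t^2+\Lambda)dt$. For $y\le1$ this gives
$|w|\le C/y$, then $|w|\le C(1+|\ln y|)$, and then $|w|\le K_0$, with
$K_0$ absolute. We choose $K>\max(K_0,9/2)$. For small $\epsilon$, no
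near-critical state can then attain either upper bound in
\eqref{class}.

\emph{The softest density deformation.} Let $b\lambda$ and
$b\lambda_2$ be the two lowest eigenvalues of $H$, and let $\Phi>0$ be
the lowest eigenfunction, with $\|\Phi\|=1$. From \eqref{prof},
\begin{equation}\label{Fp}
c\bar r-Cb\le F'(\rho)\le C(\bar r+b).
\end{equation}
In the variable $y$, the form $H/b$ converges on bounded regions to
that of $\mathcal L=-\Delta+2w$. The lower bound in \eqref{Fp} keeps
the low eigenfunctions from escaping to large $y$. By the minimax
principle, $\lambda$, $\lambda_2$ and $b^{3/2}\Phi(by)$ therefore
converge to the corresponding quantities for $\mathcal L$. The lowest
level of $\mathcal L$ is nondegenerate, so compactness gives
$|\lambda|\le C$ and $\lambda_2-\lambda\ge2\gamma$ with a fixed
$\gamma>0$. From now on we keep only states with $\lambda\ge-\gamma$.

The function $h=\Phi/\rho$ obeys
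\[
-\rho_cb^3r^2\rho h'(r)=\int_r^\infty t^2\rho^2(F'-b\lambda)h\,dt .
\]
Given any $m$, we have $F'-b\lambda\ge mb$ for $r\ge C_mb$. There $h$
decreases, and $-h'(r)\ge cm\,h(r+b)/b$ as long as $r\le3/4$. Thus
$h(r)\ge cm\,h(r+2b)$. For $r\le C_mb$ the radial equation gives
$h\le Cb^{-3/2}$. Taking $m$ large, we obtain
\begin{equation}\label{decay}
0<\Phi\le Cb^{-3/2}\rho\,e^{-\bar r/b}.
\end{equation}

\emph{The ground state branch.} We use the standard bifurcation and
continuation theorems \cite{CR}. A branch of positive radial
solutions leaves $\psi=0$ at $\mu=3\epsilon$. As long as
$\rho\le\rho_c$, Eq.~\eqref{forms} gives $L>0$, so the branch
continues in $\mu$, with $\partial_\mu\psi=L^{-1}\psi>0$. The maximum
of $\rho$ cannot equal $\rho_c$ when $\mu<1$, since $Q$ would be
positive there. Hence the branch reaches $\mu=1$ with
$\rho\le\rho_c$.

Whenever $\lambda_2>0$, the operator $L$ is positive on odd
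functions. The identity $L(-\partial_1\psi)=2x_1\psi$ and the maximum
principle in $x_1>0$ then show that $\psi$ decreases with $r$. Moreover,
$L$ is either invertible or has the single null vector $\Phi/\psi$,
which is not orthogonal to $\psi$. In both cases the nearby solutions
form a smooth curve. At fixed $\epsilon$ the near-critical states form
a compact set, and the branch cannot leave it through the upper bounds
in \eqref{class}. It must therefore reach a state with $\lambda=0$.

A limit of these states is a core profile $(w_c,\Lambda_c)$ with a
positive zero mode,
\begin{equation}\label{zero}
\Delta\varphi=2w_c\varphi,\qquad\int\varphi^2=1 .
\end{equation}
Take $p\propto\varphi$ in Eq.~\eqref{ident}. For every core profile,
\[
\Lambda+\int p\,(w-w_c)^2=\Lambda_c .
\]
It follows that the core profile with a positive zero mode is unique.
It does not depend on $F$, and it is the limit of any sequence of
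states with $\lambda\to0$. Also $\Lambda_c>0$, because the limit at
$\mu=1$ has $w\ge0$ and $\mathcal L>0$, and so differs from $w_c$. We
define the pure numbers
\begin{gather}
I_k=\int\varphi^k,\qquad
D=\iint\frac{\varphi(y)\varphi(y')}{4\pi|{\bf y}-{\bf y}'|},\notag\\
\mathcal A=\sqrt{I_1I_3}/D,\qquad\mathcal B=I_1/\sqrt D .\label{AB}
\end{gather}

\subsection{Static response and the collapse point}

We now show that, apart from the single direction $\Phi$, the cloud
responds as in the TF approximation. This requires control of both
the core and the edge.

\emph{Energy estimates.} Introduce the norms
\begin{align*}
\|\eta\|_*^2&=\int(\bar r+b)\eta^2
+\epsilon^2\int\rho|\nabla(\eta/\rho)|^2,\\
\|f\|_\sharp^2&=\int_{r<r_0}\frac{f^2}{r+b}+\int_{r>r_0}q\rho f^2,\\
\|f\|_X^2&=A[f]+\int_{r<1/2}f^2 ,
\end{align*}
where $1/2\le r_0<1$. Equation \eqref{Fp} and $\lambda_2\ge\gamma$ give
\begin{equation}\label{coer}
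c\|\eta\|_*^2\le H[\eta]+Cb\langle\Phi,\eta\rangle^2\le C\|\eta\|_*^2 .
\end{equation}

Differentiating Eq.~\eqref{stat} under a dilation of $\rho$, we find
\[
H(r^2q\rho)=2(r^2+Q).
\]
The right side exceeds $r^2$ for $r\ge1/4$, since
$Q\to\max(r^2-1,0)$ uniformly. For any positive $\eta_1$ one has
Jacobi's inequality $H[\eta]\ge\int\eta^2(H\eta_1)/\eta_1$. Thus
$H[\eta]\ge\int\eta^2/q\rho$ for $\eta$ supported in $r\ge1/4$. A
smooth cutoff between $1/4$ and $1/2$ then gives
$\int_{r>1/2}\eta^2/q\rho\le C\|\eta\|_*^2$ for all $\eta$. Hence
\begin{equation}\label{dual}
\int|f\eta|\le C\|f\|_\sharp\|\eta\|_*,
\end{equation}
with $C$ independent of $r_0$.

Let $r_0=1-\delta$ and $Y=\int_{r>r_0}q\rho f^2$. Integration by parts
gives
\[
Y=\frac{\rho(r_0)}{r_0}\oint_{r=r_0}f^2
+\int_{r>r_0}\rho\Big(\frac{2f\partial_rf}{r}+\frac{f^2}{r^2}\Big).
\]
Here $\rho(r_0)\le C\delta$, and $\int_{r>r_0}\rho f^2\le C\delta Y$ by
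\eqref{q}. The surface integral is at most $C|\ln\delta|\,\|f\|_X^2$,
because $\int_{1/2}^{r_0}dr/\rho\le C|\ln\delta|$. For small $\delta$
we conclude that
\begin{equation}\label{tail}
\int_{r>1-\delta}q\rho f^2\le C\delta|\ln\delta|\,\|f\|_X^2 .
\end{equation}
Unless stated otherwise we fix one such $\delta$. Hardy's inequality
then gives $\|f\|_\sharp\le C\|f\|_X$. By Poincar\'e's inequality,
$\|f\|_X^2$ is equivalent to $A[f]$ modulo constants.

\emph{Regular part of the response.} Let $G$ be the inverse of $H$ on
the functions orthogonal to $\Phi$. That is, $\xi=Gf$ solves
$H\xi=f-\langle\Phi,f\rangle\Phi$ with $\langle\Phi,\xi\rangle=0$. Put
$S(f,g)=\langle f,Gg\rangle$. We claim that
\begin{equation}\label{weight}
\|\sigma Gf\|_*\le C\|\sigma f\|_\sharp,\qquad
\sigma=(\bar r+mb)^{-\alpha},
\end{equation}
for $0\le\alpha\le3/2$ and a large fixed $m$.

The proof is a weighted estimate of the Combes-Thomas type \cite{CT}.
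We start from
\begin{multline*}
H[\sigma\xi]=\langle\sigma f,\sigma\xi\rangle
-\langle\Phi,f\rangle\langle\Phi,\sigma^2\xi\rangle\\
+\rho_cb^3\int|\nabla\sigma|^2\xi^2/\rho .
\end{multline*}
The last term is at most $Cbm^{-2}\|\sigma\xi\|^2$. By \eqref{decay},
\begin{align*}
|\langle\Phi,f\rangle|&\le Cb^{1/2}\|\sigma f\|_\sharp/\sigma(0),\\
|\langle\Phi,\sigma^2\xi\rangle|&\le\sigma(0)b^{-1/2}\|\sigma\xi\|_*,\\
|\langle\Phi,\sigma\xi\rangle|
&=|\langle[1-\sigma(0)/\sigma]\Phi,\sigma\xi\rangle|
\le C\|\sigma\xi\|/m .
\end{align*}
Insert these bounds and \eqref{dual} in \eqref{coer}. For large $m$ the
terms with $m^{-2}$ are absorbed, and \eqref{weight} follows.

The cases $\alpha=0$, $1/2$ and $3/2$ give, with Hardy's inequality in
the second,
\begin{gather}
\|Gf\|_*\le C\|f\|_\sharp,\qquad
\int_{r<1/2}(Gf)^2\le C\|f\|_X^2,\label{G1}\\
\int\frac{(G1)^2}{(\bar r+b)^2}\le\frac Cb .\label{G2}
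\end{gather}

Next let $f_\epsilon$ and $g_\epsilon$ be bounded in $X$, and let them
converge to $f$ and $g$ weakly in $W^{1,2}_{\rm loc}$ of the unit
ball. Then
\begin{equation}\label{conv}
S(f_\epsilon,g_\epsilon)\to\int_{r<1}\frac{fg}{F'(\rho_0)} .
\end{equation}
To see this, use the first bound in \eqref{G1} with $r_0=1-\delta$. By
\eqref{tail}, the region $r>r_0$ contributes an error which vanishes
with $\delta$. In $r<r_0$ the convergence is strong in $L^2$ with the
weight $1/r$, by the Rellich and Hardy inequalities. So it is enough to
treat a fixed smooth $f$ supported away from $r=0$ and $r\ge1$. For such
$f$ take $\eta_f=\rho f/[\rho_0F'(\rho_0)]$. Uniform convergence of
$\rho$ gives
\[
|H(\eta_f,\eta)-\langle f,\eta\rangle|\le o(1)\|\eta\|_* ,
\]
and $\langle\Phi,\eta_f\rangle$ is exponentially small. By \eqref{coer},
$\|Gf-\eta_f\|_*\to0$, which proves \eqref{conv}. In particular,
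$S[1]\to N_1$.

\emph{End of the stable branch.} Along the branch $H\dot\rho=\dot\mu$,
where the dot is the derivative with respect to a parameter. We choose
it so that
\[
\dot\rho=\Phi+\dot\mu\,G1,\qquad\dot\mu=b\lambda/\langle\Phi,1\rangle .
\]
Then, exactly,
\begin{equation}\label{Ndot}
\dot N=\frac{b\beta\,S[1]}{\langle\Phi,1\rangle},\qquad
\beta=\lambda+\frac{\langle\Phi,1\rangle^2}{b\,S[1]} .
\end{equation}
The Hellmann-Feynman formula for $L(\Phi/\psi)=2b\lambda\psi\Phi$ reads
\[
2b\dot\lambda=\int\frac{\Phi^2}{\rho}
\big\{[U'(\rho)-2b\lambda]\dot\rho-\dot\mu\big\}.
\]

Let $\epsilon\to0$ and $\lambda\to0$. By \eqref{decay},
$\langle\Phi,1\rangle=b^{3/2}[I_1+o(1)]$. Since $U'(\rho_c)=-4\rho_c$,
the part $\Phi$ of $\dot\rho$ contributes $-4b^{-3/2}[I_3+o(1)]$.
Equations \eqref{decay} and \eqref{G2} give $\int\Phi^2|G1|/\rho\le C/b$,
so the terms with $\dot\mu$ are $O(|\lambda|b^{-3/2})$. Therefore
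\begin{equation}\label{dNdl}
\begin{split}
\dot\lambda&=-2b^{-5/2}[I_3+o(1)],\\
\frac{dN}{d\lambda}&=-\frac{N_1b^2\beta}{2I_1I_3}[1+o(1)] .
\end{split}
\end{equation}
Thus, for a small fixed $\lambda_0$, the branch crosses the interval
$|\lambda|\le\lambda_0$ once, with $\lambda$ decreasing. It stays
near-critical there, because $\Lambda_c>0$.

By \eqref{Ndot}, $\beta=\lambda+b^2[I_1^2/N_1+o(1)]$. So $\beta$ has a
first zero, at $\lambda_c=-b^2[I_1^2/N_1+o(1)]$. Up to this point $N$
increases, and we denote its value there by $N_c$. We shall see that
this is the point where the lowest frequency vanishes, so that
$N/N_c=N_B/N_{Bc}$. The part of the branch with $\mu\ge1$ that precedes
it will be called the \emph{critical segment}.

Integrating \eqref{dNdl} with $\beta=\lambda-\lambda_c+o(b^2)$, we obtain
for $\lambda\to0$
\begin{equation}\label{beta}
\beta=\frac{2+o(1)}{b}
\Big[\frac{I_1I_3N_0}{N_1}\Big(1-\frac N{N_c}\Big)\Big]^{1/2}+o(b^2).
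\end{equation}
The same integration shows that $N_c-N\ge cb^2$ if $\lambda$ stays above
a positive constant.

\subsection{Collective excitation spectrum}

\emph{Exact reduction.} A mode with $\omega\ne0$ has $\int\eta=0$. The
function
\[
\Phi^\circ=\Phi-\frac{\langle\Phi,1\rangle}{S[1]}\,G1
\]
satisfies this condition, and $H[\Phi^\circ]=b\beta$. With respect to
the form $H$, it is orthogonal to all $\eta$ with
$\langle1,\eta\rangle=\langle\Phi,\eta\rangle=0$. On those $\eta$ the
inverse of $H$ has the quadratic form $S^\circ[f]=S[f]-S(1,f)^2/S[1]$,
which is the minimum of $S[f-{\rm const}]$.

We work with functions $f$ modulo constants and with the scalar product
$A$. Define the compact operator $T_0\ge0$ and the function $\chi$ by
\[
A(g,T_0f)=2S^\circ(g,f),\qquad A(g,\chi)=\langle g,\Phi^\circ\rangle .
\]
Put $M=A[\chi]$ and $e=\chi/\sqrt M$. Equation \eqref{BdG} says that the
numbers $1/\omega^2$ are the eigenvalues of
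\begin{equation}\label{T}
T=T_0+\frac1z\,|e\rangle\langle e|,\qquad z=\frac{b\beta}{2M}.
\end{equation}
On the critical segment $z>0$, so all frequencies are real. The lowest
one vanishes as $N\to N_c$. Since $e$ is radial, the second term acts
only on monopole modes.

The eigenvalues of $T_0$ converge to $1/\omega_{nl}^2$ in each angular
momentum sector. Indeed, smooth functions are dense in the energy space
of Eq.~\eqref{TF}, as one sees by dilating and mollifying. Using them as
trial functions, we get from \eqref{conv} the lower bound on each
eigenvalue. For the upper bound take the first $k$ eigenfunctions, with
$S(1,f)=0$ and $2S[f]=1$. They are bounded in $X$. By \eqref{conv} their
weak limits remain orthonormal, while $A$ is lower semicontinuous. The
minimax principle gives the claim, and the limits solve Eq.~\eqref{TF}.

\emph{Inertia of the core.} The radial function $\chi$ obeys
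\[
-4\pi r^2\rho\chi'=J(r)\equiv\int_{|{\bf x}|<r}\Phi^\circ .
\]
For $r\le1/2$, Eqs.~\eqref{dual} and \eqref{G1} give
$\int_{|{\bf x}|<r}|G1|\le Cr$. Hence
\[
J=\int_{|{\bf x}|<r}\Phi+O(b^{3/2}r),\quad
|J|\le Cb^{3/2}\min(1,r/b).
\]
Fix the additive constant by $\chi(1/2)=0$, and let $\tilde\chi$ equal
$\chi$ for $r>1/2$ and zero otherwise. By \eqref{decay}, \eqref{dual} and
\eqref{G1},
\[
A[\tilde\chi]=\langle\tilde\chi,\Phi^\circ\rangle
\le Cb^{3/2}A[\tilde\chi]^{1/2},
\]
so $A[\tilde\chi]\le Cb^3$. Thus
$M=\int_0^{1/2}J^2dr/(4\pi r^2\rho)+O(b^3)$. Dominated convergence in the
variable $y$ shows that $cb^2\le M\le Cb^2$, and that
\begin{equation}\label{M}
M=b^2[D/\rho_c+o(1)]\qquad(\lambda\to0).
\end{equation}

We also have $|\chi|\le Cb^{3/2}/r$ for $r<1/2$, and hence
$\|\chi\|_\sharp^2\le Cb^3|\ln b|$. This gives the basic estimate
\begin{equation}\label{small}
A[T_0e]\le C\,A(e,T_0e)\le Cb|\ln b| .
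\end{equation}

Let $\Pi$ be the projector orthogonal to $e$. By \eqref{small}, the
operator $T_0-\Pi T_0\Pi$ has norm $O(\sqrt{b|\ln b|})$. Within this
error, and uniformly in $z$, the ordered eigenvalues of $T$ are therefore
those of $T_0$ together with the single number $1/z$.

Define
\begin{equation}\label{wstar}
\omega_*^2=\frac{\mathcal A\rho_c}{b^2}
\Big[\frac{N_0}{N_1}\Big(1-\frac N{N_c}\Big)\Big]^{1/2}.
\end{equation}
For $\lambda\to0$, Eqs.~\eqref{beta} and \eqref{M} give
\begin{equation}\label{z}
z=\omega_*^2[1+o(1)]+o(b).
\end{equation}
If instead $\lambda$ stays above a positive constant, both $z$ and
$\omega_*^2$ exceed $c/b$ and tend to infinity.

\emph{Level repulsion.} Let $t_n\to1/\omega_{n0}^2$ be the $n$th monopole
eigenvalue of $T_0$, and let $f$ be its eigenfunction, normalized as
above. It solves $-{\rm div}(\rho\nabla f)=2Gf/t_n$. The second bound in
\eqref{G1} gives $r^2|f'|\le Cr^{3/2}$ for $r<1/2$. So, up to a sign, $f$
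converges to $f_n$ uniformly there, including the center.

Since $S(1,f)=0$, we have $A(\chi,f)=\langle\Phi,f\rangle$. For
$\lambda\to0$ this equals $b^{3/2}[I_1f_n(0)+o(1)]$. The squared overlap
of $e$ with the eigenvector is then
\begin{equation}\label{cn}
c_n^2=\frac{A(\chi,f)^2}{M\,A[f]}
=\frac{\mathcal B^2\rho_cb\,f_n(0)^2}{\omega_{n0}^2}[1+o(1)] .
\end{equation}

Put $t_*=1/z$. A number $t$ outside the spectrum of $T_0$ is an
eigenvalue of $T$ if and only if
\[
t=t_*\big[1+A\big(e,T_0(t-T_0)^{-1}e\big)\big].
\]
Suppose that $t_*-t_n\to0$. For $t$ near $t_n$, the other levels of $T_0$
contribute $O(b|\ln b|)$, by \eqref{small}. Hence
\[
[t-t_*+O(b|\ln b|)](t-t_n)=t_*t_nc_n^2 .
\]
The eigenvalues of a rank-one perturbation interlace with the unperturbed
ones, so there is one root on each side of $t_n$. Their distance is
\begin{equation}\label{split}
t_+-t_-=\sqrt{(t_*-t_n)^2+4t_*t_nc_n^2}+O(b|\ln b|).
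\end{equation}
The error is small compared with $c_n\propto b^{1/2}$. Along the critical
segment $t_*-t_n$ is continuous and changes sign. Therefore the minimum of
\eqref{split} is $2t_nc_n[1+o(1)]$, which corresponds to the frequency
difference $\omega_{n0}c_n[1+o(1)]$. Unless $t_*-t_n\to0$, the $n$th and
$(n+1)$th monopole frequencies stay a finite distance apart.

We have proved the following.

\medskip
\noindent{\bf Result.} {\it Let $F$ satisfy \eqref{hyp}. Consider the
Bogoliubov frequencies of states on the critical segment, as
$\epsilon\to0$, and define $\omega_*$ by Eq.~\eqref{wstar}.

(i) For $l\ge1$, each frequency tends to its TF value $\omega_{nl}$,
uniformly on the segment.

(ii) Suppose that $\omega_*\to\omega_\infty\in[0,\infty]$. The ordered
monopole frequencies tend to the ordered list formed by
$\omega_{10},\omega_{20},\dots$ and the one extra entry $\omega_\infty$,
which is omitted if it is infinite. If $\omega_\infty=0$, the lowest
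frequency obeys $\omega^2=\omega_*^2[1+o(1)]+o(b)$.

(iii) For each $n\ge1$, the smallest distance on the segment between the
$n$th and $(n+1)$th monopole frequencies is
\begin{equation}\label{gap}
\Delta_n=\mathcal B\sqrt{\rho_cb}\;|f_n(0)|\,[1+o(1)].
\end{equation}
It is attained where $\omega_*\to\omega_{n0}$.}
\medskip

For the Hamiltonian \eqref{Heff} one has $b=(8k_0v^2/u^4)^{1/3}$, and
Eqs.~\eqref{wstar} and \eqref{gap} reduce to Eqs.~\eqref{intro1} and
\eqref{intro2}. The lowest monopole frequency tends to
$\min(\sqrt3,\omega_*)$. The term $o(b)$ in (ii) matters only for
$1-N/N_c\ll b^6\propto N_{Bc}^{-4/3}$, that is, within less than one atom
of the threshold.

The extra mode is analogous to the Minnaert resonance of a gas bubble in a
liquid \cite{Minnaert}. Its stiffness $b\beta$ is that of the core, and its
inertia $M$ is that of the radial flow which feeds the core. As $N$
approaches $N_c$, this resonance descends from above through the monopole
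ladder. It reaches frequencies of order one when
\[
1-N_B/N_{Bc}\sim b^4\propto N_{Bc}^{-8/9}.
\]
Across this window each monopole frequency moves down by one step, from
$\omega_{n0}$ to $\omega_{n-1,0}$, and the lowest one goes to zero. This
offers an explanation of the softening of a whole family of monopole modes
in a narrow interval, which was found in the two-fluid calculation of
Ref.~\cite{Capuzzi04}.

The core mode is hard to excite by modulating the trap. If $\omega_\infty$
is finite and differs from every $\omega_{n0}$, Eq.~\eqref{small} shows
that its unit eigenvector $e_*$ lies within $O(\sqrt{b|\ln b|})$ of $e$.
Also $A(r^2,e)=\langle r^2,\Phi^\circ\rangle/\sqrt M=O(b^{1/2})$. Its share
$A(r^2,e_*)^2/A[r^2]$ of the energy-weighted sum rule for $r^2$ is
therefore only $O(b|\ln b|)$.

The spectrum of Ref.~\cite{BR10} rests on an expansion of the density which
is valid for $\mu\ll1$. When it is extrapolated, the surface frequencies
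vanish at $\mu=5/9$. Part (i) shows that this softening comes from the
extrapolation. At the collapse the surface modes of Eq.~\eqref{Heff} have
$\omega^2\to lk_0\omega_B^2$ in physical units, and only one mode is soft.

For orientation, the constants can be estimated by hand. By
Eq.~\eqref{ident}, $\varphi/I_1$ minimizes the right side of that equation,
and the best Gaussian is $e^{-y^2/2}$. Substituting it in Eq.~\eqref{AB}
gives
\[
\mathcal A\approx\sqrt2\,3^{-3/4}\approx0.62,\qquad
\mathcal B\approx2\pi^{3/4}\approx4.7 .
\]
These two values are variational estimates without error bounds, and they
are not used in the proof.

The $^{87}$Rb--$^{40}$K parameters of Ref.~\cite{BR10}, $k_0=1.07$,
$u=0.11$ and $v=-0.0003$, give $b\approx0.17$. Equation \eqref{intro1} then
puts the soft mode below the trap frequency only within about one percent of
$N_{Bc}$. Equation \eqref{intro2} gives $\Delta_1\approx2$, which exceeds
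the level spacing. For this cloud the asymptotic formulas are therefore only
indicative, and the crossings should merge into a common fall of the
monopole frequencies. Separate crossings require much smaller $b$.

\section{Summary}

We have obtained the low-lying excitation spectrum of the effective boson
Hamiltonian at the collapse of a large trapped mixture, starting from the
full Bogoliubov equations. It is the TF spectrum of Combescot and Leyronas
plus one monopole mode of the central core. This mode is the zero mode which
they anticipated. It follows the usual fourth-root law, but with a prefactor
growing as $N_{Bc}^{2/9}$. The softening is thus confined to a window of
relative width $N_{Bc}^{-8/9}$, where the core mode crosses the hydrodynamic
levels with gaps of order $N_{Bc}^{-1/9}$. The exponents and the constants
$\mathcal A$ and $\mathcal B$ are the same for every equation of state with
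a nondegenerate spinodal point.

The proof concerns the zero-temperature mean-field equation \eqref{GP} in a
spherical trap. It does not include the inertia and Landau damping of the
fermions, which are absent from the effective Hamiltonian, or decay by
tunneling close to $N_{Bc}$. These effects, and the case of elongated traps,
remain to be studied.

\end{document}
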